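\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of a selection principle]{A short proof of the pointwise
selection principle for the approximate variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 26A45, 40A30; Secondary 54E35, 06A05}

\begin{abstract}
Let $T\subset\R$, let $M$ be a metric space, and let $V_\eps(f,T)$ be
Fra\v{n}kov\'a's $\eps$-variation of $f:T\to M$. We give a short self-contained
proof of Chistyakov's selection principle: \emph{a pointwise relatively compact
sequence $\{f_j\}$ with $\limsup_{j\to\infty}V_\eps(f_j,T)<\infty$ for every
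$\eps>0$ has a pointwise convergent subsequence, the limit $f$ is bounded and
regulated, and, for proper $M$, these upper limits majorize $V_\eps(f,T)$.}
The proof rests on the existence of monotone subsequences and on one diagonal
procedure. It needs neither Helly's theorems, nor dense subsets, nor sets of
discontinuity points. The same argument gives Chistyakov's irregular selection
principle without Ramsey's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pointwise selection principles tell us when a sequence of functions
$f_j:T\to M$ has a subsequence that converges at every point of $T$. If $T$ is
countable, relative compactness of the values at each point is enough. If $T$
is an interval, the oscillations of the functions must also be restricted.

Helly \cite{He} treated uniformly bounded real functions that are monotone or
have uniformly bounded Jordan variations. His theorems have been carried over to
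metric space valued functions \cite{BC} and to many weaker restrictions on the
oscillations (e.g., \cite{Ch05}, \cite[Part~III]{DN}). Fra\v{n}kov\'a \cite{Fr}
introduced the $\eps$-variation $V_\eps(f,T)$, the infimum of the variations of
all functions uniformly within $\eps$ of $f$. For $T=[a,b]$ and $M=\R^N$, she
showed that a uniform bound on $V_\eps(f_j,T)$ for each $\eps>0$ can replace
Helly's bound. Chistyakov and Chistyakova \cite{CC17} passed to arbitrary sets
$T\subset\R$, arbitrary metric spaces $M$, and the condition
\begin{equation}\label{e:main}
v(\eps):=\limsup_{j\to\infty}V_\eps(f_j,T)<\infty\quad\text{for all }\eps>0.
\end{equation}
The full statement, Theorem~\ref{t:main} below, is the main result of
Chistyakov's memoir \cite[Theorem~4.1]{Ch19}.

We know of three approaches to this theorem. The direct proof in \cite{Ch19}
applies Helly's theorem for monotone functions to
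$t\mapsto V_\eps(f_j,T\cap(-\infty,t])$ for countably many $\eps$ and
diagonalizes. A second diagonal procedure gives convergence on a countable dense
set containing the discontinuities of all the monotone limits, and the
semi-additivity of $V_\eps$ transfers the convergence to the other points.
Further arguments show that the limit is bounded and regulated, and the estimate
for proper $M$ calls on Helly's theorem for metric space valued functions of
bounded variation. The extension to uniform spaces \cite{CC20} also starts from
semi-additivity and Helly's theorem. The second approach \cite{CC17} is a
reduction to a selection principle for the modulus of variation, whose own proof
follows a similar scheme. The third, going back to \cite{Fr} (see
\cite[Theorem~4.3]{Ch19}, and cf.\ \cite[Section~2]{Je}), applies Helly's theorem
to functions of bounded variation approximating the $f_j$. It is short once that
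theorem is granted. However, it does not reach general $M$, because the
approximating sequences need not be pointwise relatively compact.

The aim of this paper is to prove the whole theorem with none of these tools.
We fix $\eps$ and round the variation function of an approximant of $f_j$ down
to a multiple of $\eps$. This divides $T$ into boundedly many pieces, cut out by
initial segments of $T$. Initial segments are linearly ordered by inclusion, so
along a subsequence they move monotonically, and \emph{every} point of $T$
eventually stays in one piece. It then suffices to make the sequence converge
at one point of each limit piece (Lemma~\ref{l:step}). No exceptional points
arise, and the limit function comes out as a uniform limit of step functions,
which makes it bounded and regulated. The same lemma gives in a few lines the
irregular selection principle \cite[Theorem~4.18]{Ch19}, originally proved by
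repeated use of Ramsey's theorem.

Two of the ingredients are known. Cutting a function at equally spaced levels of
its variation is the classical way to approximate it by step functions (e.g.,
\cite[Chapter~2]{Br}); for the related link between $\eps$-variations and the
number of large oscillations, see \cite{BK}. The order-theoretic approach to
Helly's theorem through monotone subsequences is that of Fuchino and Plewik
\cite{FP}, and Step~2 of the proof of Lemma~\ref{l:step} is the finite-valued
case of their theorem. Our contribution is the observation that this elementary
case, together with compactness at finitely many points for each $\eps$, yields
both selection principles in full.

\section{The approximate variation and step functions}

\subsection{Notation and terminology}\label{ss:not}

Throughout, $\varnothing\ne T\subset\R$, $(M,d)$ is a metric space, and $M^T$ is
the set of functions $T\to M$. For $f,g\in M^T$ we write
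\[
d_{\infty,T}(f,g)=\sup_{t\in T}d(f(t),g(t)),\qquad
V(g,T)=\sup\sum_{i=1}^m d(g(t_i),g(t_{i-1})),
\]
the last supremum being over all \emph{partitions}, i.e., finite sequences
$t_0\le\dots\le t_m$ in $T$. The \emph{approximate variation} of $f$ consists of
the quantities
\[
V_\eps(f,T)=\inf\{V(g,T):g\in M^T,\ d_{\infty,T}(f,g)\le\eps\}\in[0,\infty],
\qquad\eps>0.
\]
A sequence $\{f_j\}\subset M^T$ is \emph{pointwise relatively compact} if
$\{f_j(t):j\in\N\}$ has compact closure for each $t\in T$. The space $M$ is
\emph{proper} if its closed bounded subsets are compact. As in \cite{Ch19},
$f\in M^T$ is \emph{regulated} if $d(f(s),f(t))\to0$ as $s,t\in T$ tend to
$\tau$ strictly from one and the same side, whenever $\tau\in T$ is a limit
point of $T$ from that side.

We call $h\in M^T$ a \emph{step function} if $T$ is covered by finitely many
intervals $I$ (possibly unbounded or degenerate) such that $h$ is constant on
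each $T\cap I$. Such an $h$ is bounded. For any $\tau$, it is constant on
$T\cap(\tau-\delta,\tau)$ and on $T\cap(\tau,\tau+\delta)$ as soon as these two
open intervals contain no endpoint of any $I$. Hence the triangle inequality
\begin{equation}\label{e:tri}
d(f(s),f(t))\le d(g(s),g(t))+2d_{\infty,T}(f,g),
\end{equation}
used with $g=h$, shows that \emph{a uniform limit of step functions is bounded
and regulated}.

\subsection{Selection for a fixed $\eps$}

A set $A\subset T$, possibly empty, is an \emph{initial segment} if
$T\cap(-\infty,t]\subset A$ for every $t\in A$. We need the following form of
the monotone subsequence lemma:
\begin{itemize}
\item[(M)] \emph{every sequence $\{A_j\}$ of initial segments of $T$ has a
subsequence that is monotone with respect to inclusion.}
\end{itemize}
We recall the standard proof. Any two initial segments $A,B$ are comparable: if
$s\in A\setminus B$, then all points of $B$ are less than $s$, so $B\subset A$.
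Call $j$ a peak if $A_j\supset A_l$ for all $l>j$. Infinitely many peaks give a
nonincreasing subsequence. If there are only finitely many, then each $A_j$ with
$j$ large is contained in a later one, which gives a nondecreasing subsequence.

\begin{lemma}\label{l:step}
Fix $\eps>0$. Let $\{f_j\}\subset M^T$ be pointwise relatively compact and let
$\limsup_{j\to\infty}V_\eps(f_j,T)<\infty$. Then there is a step function
$h\in M^T$ such that, along a subsequence independent of $t$,
\[
\limsup_{j\to\infty}d(f_j(t),h(t))\le3\eps\quad\text{for all }t\in T.
\]
\end{lemma}

\begin{proof}
1. Take $N\in\N$ with $N\eps>\limsup_jV_\eps(f_j,T)$. After dropping finitely
many terms, choose $g_j\in M^T$ with $d_{\infty,T}(f_j,g_j)\le\eps$ and
$V(g_j,T)<N\eps$. For $t\in T$ put
\[
\varphi_j(t)=V(g_j,T\cap(-\infty,t]),\qquad
u_j(t)=\lfloor\varphi_j(t)/\eps\rfloor\in\{0,\dots,N-1\}.
\]
If $s\le t$ in $T$, then appending $s$ and $t$ to a partition of
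$T\cap(-\infty,s]$ gives $d(g_j(s),g_j(t))\le\varphi_j(t)-\varphi_j(s)$. So $u_j$
is nondecreasing and, by \eqref{e:tri},
\begin{equation}\label{e:level}
u_j(s)=u_j(t)\quad\Longrightarrow\quad d(f_j(s),f_j(t))\le3\eps.
\end{equation}

2. The sets $A_j^i=\{t\in T:u_j(t)\le i\}$, $0\le i<N$, are initial segments.
Using (M) $N$ times, pass to a subsequence along which $A_j^i$ is monotone in $j$
for each $i$. For a fixed $t$, each of the $N$ statements ``$u_j(t)\le i$'' now
changes its truth value at most once as $j$ grows. Hence $u_j(t)$ has the same
value $u(t)$ for all large $j$. The function $u:T\to\{0,\dots,N-1\}$ is
nondecreasing, since the $u_j$ are.

3. For each of the finitely many $i\in u(T)$, pick $s_i\in T$ with $u(s_i)=i$,
and pass to a subsequence along which $f_j(s_i)$ converges to some $x_i\in M$.
As $u$ is nondecreasing, $h(t)=x_{u(t)}$ is a step function. Let $t\in T$ and
$i=u(t)$. For large $j$ we have $u_j(t)=i=u_j(s_i)$, so \eqref{e:level} gives
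\[
d(f_j(t),h(t))\le3\eps+d(f_j(s_i),x_i),
\]
and the last term tends to zero.
\end{proof}

\section{Pointwise selection principles}

\subsection{Metric space valued functions}

We can now prove \cite[Theorem~4.1]{Ch19}.

\begin{theorem}\label{t:main}
Suppose that $\varnothing\ne T\subset\R$, that $(M,d)$ is a metric space, and
that $\{f_j\}\subset M^T$ is pointwise relatively compact and satisfies
\eqref{e:main}. Then some subsequence converges at every point of $T$, and its
limit $f\in M^T$ is bounded and regulated. When $M$ is proper, we also have
$V_\eps(f,T)\le v(\eps)$ for every $\eps>0$.
\end{theorem}

\begin{proof}
1. The hypotheses pass to subsequences, so we may apply Lemma~\ref{l:step} with
$\eps=1/k$, $k=1,2,\dots$, each time to the subsequence obtained before. This
gives step functions $h_k$ such that the diagonal subsequence, still written
$\{f_j\}$, satisfies
\begin{equation}\label{e:diag}
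\limsup_{j\to\infty}d(f_j(t),h_k(t))\le3/k\quad\text{for all }t\in T,\ k\in\N.
\end{equation}
For given $t$ and $k$, it follows that $d(f_j(t),f_l(t))\le7/k$ for all large $j$
and $l$. Thus $\{f_j(t)\}$ is a Cauchy sequence in a compact set, and it converges
to some $f(t)\in M$. Now \eqref{e:diag} reads $d_{\infty,T}(f,h_k)\le3/k$. Being a
uniform limit of step functions, $f$ is bounded and regulated.

2. Let $M$ be proper, $\eps>0$ and $v(\eps)<C<\infty$. For all large $j$ in our
subsequence, choose $g_j\in M^T$ with $d_{\infty,T}(f_j,g_j)\le\eps$ and
$V(g_j,T)\le C$. Each sequence $\{g_j(t)\}$ is bounded, hence relatively compact,
and $V_\delta(g_j,T)\le V(g_j,T)\le C$ for all $\delta>0$. By Step~1, applied to
$\{g_j\}$, a subsequence of $\{g_j\}$ converges pointwise to some $g\in M^T$. For
a fixed point $t$ and a fixed partition, the inequalities
\[
d(f_j(t),g_j(t))\le\eps,\qquad\sum_{i=1}^m d(g_j(t_i),g_j(t_{i-1}))\le C
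\]
pass to the limit. So $d_{\infty,T}(f,g)\le\eps$ and
$V_\eps(f,T)\le V(g,T)\le C$. Let $C$ decrease to $v(\eps)$.
\end{proof}

\begin{remark}
Helly's theorems were not used, and they follow from Theorem~\ref{t:main},
because $V_\eps(f,T)\le V(f,T)$ and a uniformly bounded sequence of monotone real
functions has uniformly bounded variations.
\end{remark}

\begin{remark}
The topology of $T$ entered only through the word ``regulated''. Let $T$ be any
nonempty linearly ordered set, and let intervals mean order-convex subsets. The
proofs above then give, unchanged, the pointwise convergent subsequence, the
uniform approximation of its limit by step functions, and the estimate for
proper $M$. This includes Megrelishvili's selection theorem
\cite[Theorem~5.5]{Me} for functions of bounded variation from a linearly ordered
set into a compact metric space, which he obtained from a Rosenthal-type theorem
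on independent sequences.
\end{remark}

\subsection{Examples illustrating the proof}

\begin{example}
In Step~2 of Lemma~\ref{l:step} it matters that the initial segments themselves
converge, and not merely their endpoints. Let $T=[-1,1]$ and let $f_j$ be the
characteristic function of $[(-1)^j/j,1]$. The jump points tend to $0$, and
$f_j(t)$ converges for every $t\ne0$, yet $f_j(0)$ alternates between $1$ and $0$.
Points of this kind force the second diagonal procedure in the proofs based on
dense sets. Along the even indices the initial segments $\{t:f_j(t)=0\}$ are
monotone, and the convergence holds at $0$ as well.
\end{example}

\begin{example}
For general $T$, being a uniform limit of step functions is more than being
bounded and regulated. On $T=\N$, which has no limit points, $f(n)=(-1)^n$ is
bounded and regulated. Every real step function on $\N$ is eventually constant,
and so lies at uniform distance at least $1$ from $f$.
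\end{example}

\subsection{The irregular selection principle}

Since Lemma~\ref{l:step} concerns a single $\eps$, in a normed space we are free
to subtract from the sequence a function depending on $\eps$. This gives
\cite[Theorem~4.18]{Ch19}.

\begin{theorem}\label{t:irr}
Let $(M,\|\cdot\|)$ be a normed linear space. A pointwise relatively compact
sequence $\{f_j\}\subset M^T$ has a pointwise convergent subsequence provided that
\[
\lim_{n\to\infty}\ \sup_{j,l\ge n}V_\eps(f_j-f_l,T)<\infty
\quad\text{for all }\eps>0.
\]
\end{theorem}

\begin{proof}
For each $k\in\N$, the hypothesis provides a term $w_k$ of the original sequence
such that $\limsup_jV_{1/k}(f_j-w_k,T)<\infty$. The sequence $\{f_j-w_k\}_j$ is
pointwise relatively compact. For $k=1,2,\dots$ in turn, apply
Lemma~\ref{l:step} to it with $\eps=1/k$, letting $j$ run over the indices
retained so far. We obtain functions $h_k$ such that, along the diagonal
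subsequence,
\[
\limsup_{j\to\infty}\|f_j(t)-w_k(t)-h_k(t)\|\le3/k
\quad\text{for all }t\in T,\ k\in\N.
\]
This is \eqref{e:diag} with $w_k+h_k$ in place of $h_k$. So each $\{f_j(t)\}$ is
again a Cauchy sequence in a compact set, and it converges.
\end{proof}

\end{document}
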